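\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand\df\textbf

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Lipschitz percolation by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dirr, Dondl, Grimmett, Holroyd
and Scheutzow that site percolation on $\Z^d$ contains an open Lipschitz
surface when $p$ is close to $1$. The surface is the limit of a local
growth rule, and its height is bounded by one induction on time, with no
counting of paths. The proof applies whenever $1-p\le 1/[8(d-1)]$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $p\in(0,1)$, and put $q=1-p$. Under the measure $\P_p$,
the sites of $\Z^d$ are independently \df{open} with probability $p$ and
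\df{closed} with probability $q$. A site will be written as $(x,k)$, where
$x\in\Z^{d-1}$ and $k\in\Z$ is its \df{height}. Let $\|\cdot\|$ be the
$\ell^1$-norm, write $x\sim y$ when $\|x-y\|=1$, and let
$\Z^+=\{1,2,\dots\}$. An integer-valued function $f$ on $\Z^{d-1}$ is
\df{Lipschitz} if $|f(x)-f(y)|\le1$ whenever $x\sim y$.

\begin{thm}\label{main}
Let $d\ge2$ and $q\le 1/[8(d-1)]$. The percolation configuration a.s.\
determines a function $F:\Z^{d-1}\to\Z^+$ such that:
\begin{enumerate}
\item[(i)] all the sites $(x,F(x))$, $x\in\Z^{d-1}$, are open;
\item[(ii)] $F$ is Lipschitz;
\item[(iii)] the law of $F$ is invariant under every isometry of
$\Z^{d-1}$, and ergodic under every non-zero translation;
\item[(iv)] $\P_p(F(0)>k)\le(2q)^k$ for all integers $k\ge0$.
\end{enumerate}
\end{thm}

The main theorem of Dirr, Dondl, Grimmett, Holroyd and Scheutzow
\cite[Theorem 1]{DDGHS} gives (i)--(iii) for $q<(2d)^{-2}$, together with
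the bound $A(2dq)^k$ in (iv). Since
$$
(2d)^2-8(d-1)=4(d-1)^2+4>0,
$$
Theorem \ref{main} contains that result, with $A=1$. The constant $8(d-1)$
is due to Grimmett and Holroyd \cite{GH}. The contribution of this note is
the proof.

We start from a flat surface, and raise it wherever (i) or (ii) fails. For
the surface to pass a site, either that site is closed or the surface is
already much higher at a neighbour. The state of a site has no bearing on
whether the surface \emph{reaches} it, so the first alternative costs a
factor $q$. This gives a linear recursion for the tail of the height, and
the recursion preserves the bound $(2q)^k$.

Earlier work is discussed in Section \ref{sec:bkg}, and a local version of
the theorem is stated in Section \ref{sec:local}. Section \ref{sec:est}
contains the growth rule and the one estimate that is needed. The proofs
are completed in Section \ref{sec:pf}. Theorem \ref{main} requires only
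Section \ref{sec:est} and the first proof of Section \ref{sec:pf}.

\section{Background and earlier proofs}\label{sec:bkg}

Open Lipschitz surfaces have been applied to the pinning of interfaces
\cite{DDS}, to comb percolation \cite{HM}, and to the spread of infection
among random walks \cite{GS}. Their existence is usually proved by duality.
In \cite{DDGHS} one considers self-avoiding paths that may step vertically
or diagonally downwards at will, but may step upwards only onto closed
sites. The expected number of such paths is bounded by enumerating them
according to their numbers of steps of each kind, and summing a double
series. The surface is then identified as the upper boundary of the set
that the paths can reach from height $0$ or below. A different argument,
by comparison with a branching random walk, is sketched in the same paper.

Grimmett and Holroyd \cite{GH} removed the vertical downward steps and
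sharpened the count, obtaining a surface for $q<1/[8(d-1)]$. They also
proved that the height has an exponential tail throughout the
supercritical phase, a result that we do not address. Compact versions of
the path argument, in more general settings, were given by Dondl,
Scheutzow and Throm \cite{DST} and by Drewitz, Scheutzow and
Wilke-Berenguer \cite{DSW}. The rate $2q$ of Theorem \ref{main}(iv) appears
in their estimates, with a prefactor.

Growth rules like ours are well known. They go back to the pinning models
of Tang and Leschhorn \cite{TL} and Buldyrev et al.\ \cite{B+}.
Barab\'asi, Grinstein and Mu\~noz \cite{BGM} used a cellular automaton to
locate pinning surfaces numerically, and Bodineau and Teixeira \cite{BT}
studied a general class of monotone parallel dynamics of this type. What I
have not found in the literature is the direct bound on the growing
surface by the recursion \eqref{rec} below. Its two terms correspond to
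the upward and diagonal steps of the paths in \cite{GH}, which explains
why the same constant arises. The recursion takes the place of the dual
paths, their enumeration, and the summation of the resulting series.

\section{Local covers}\label{sec:local}

The method also yields the second theorem of \cite{DDGHS}. In the
terminology of that paper, a \df{local cover} of $0$ is a Lipschitz
function $f:\Z^{d-1}\to\{0,1,2,\dots\}$ such that $f(0)>0$ and $(x,f(x))$
is open whenever $f(x)>0$. When local covers exist, their pointwise minimum
$L$ is one of them, and its \df{radius} is
$$
\rho:=\sup\{\|x\|+L(x): L(x)>0\}.
$$
Otherwise we set $\rho=\infty$.

\begin{thm}\label{local}
Let $d\ge2$ and $\beta:=8(d-1)q<1$. Then
$$
\P_p(\rho\ge n)\le 2\beta^{n-1},\qquad n\ge0.
$$
\end{thm}

This implies the bound $A[(2d)^2q]^n$ of \cite[Theorem 2]{DDGHS}. The rate
$\beta$ was obtained by path counting in \cite{GH}.

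\section{The basic estimate}\label{sec:est}

Define functions $F_0\le F_1\le\cdots$ on $\Z^{d-1}$ by $F_0\equiv1$ and
\begin{equation}\label{rule}
F_{t+1}(x)=
\begin{cases}
F_t(x)+1&\text{if $(x,F_t(x))$ is closed,}\\
&\text{or $F_t(y)>F_t(x)+1$ for some $y\sim x$,}\\[2pt]
F_t(x)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{est}
If $q\le1/[8(d-1)]$, then
$$
\P_p(F_t(x)>k)\le(2q)^k,\qquad x\in\Z^{d-1},\quad t,k\ge0.
$$
\end{lemma}

\begin{proof}
Let $k\ge1$, and suppose that $F_{t+1}(x)>k$. The height at $x$ rose from
$k$ to $k+1$ at some step, for one of the two reasons in \eqref{rule}.
Since heights never decrease, it follows that either
$$
F_t(x)\ge k\text{ and $(x,k)$ is closed,}
$$
or $F_t(y)>k+1$ for some $y\sim x$.

The rule does not inspect the site $(x,k)$ before the height at $x$ equals
$k$. Changing the state of this site therefore does not change the time
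(possibly infinite) at which that first happens. Hence the event
$\{F_t(x)\ge k\}$ is independent of the state of $(x,k)$, and
\begin{equation}\label{rec}
\P_p(F_{t+1}(x)>k)\le
q\,\P_p(F_t(x)>k-1)+\sum_{y\sim x}\P_p(F_t(y)>k+1).
\end{equation}

The lemma is trivial when $t=0$ or $k=0$. If it holds at time $t$ for all
$x$ and $k$, then for $k\ge1$ the right side of \eqref{rec} is at most
$$
q(2q)^{k-1}+2(d-1)(2q)^{k+1}
=\bigl[\tfrac12+4(d-1)q\bigr](2q)^k\le(2q)^k,
$$
so it holds at time $t+1$.
\end{proof}

\begin{remark}
The induction works with $2q$ replaced by any $\nu>0$ satisfying
$q+2(d-1)\nu^2\le\nu$. For fixed $d$, the least such $\nu$ is $q+O(q^2)$ as
$q\to0$. No rate below $q$ is possible in Theorem \ref{main}(iv), because
the sites $(0,1),\dots,(0,k)$ are all closed with probability $q^k$. Note
also that the lemma and its proof remain valid when $\Z^{d-1}$ is replaced
by any graph with degrees at most $2(d-1)$.
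\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{local}}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=\lim_{t\to\infty}F_t$. The events $\{F_t(x)>k\}$ increase to
$\{F(x)>k\}$, so Lemma \ref{est} gives $\P_p(F(x)>k)\le(2q)^k$ for every
$x$. This proves (iv), and shows that $F$ is a.s.\ finite everywhere. On
that event the height at each $x$ is eventually constant, so the first case
of \eqref{rule} eventually never applies at $x$. Thus $(x,F(x))$ is open,
and $F(y)\le F(x)+1$ for all $y\sim x$. As $x$ is arbitrary, (i) and (ii)
follow.

Finally, $F$ is a measurable function of the columns of the configuration,
and by \eqref{rule} this function commutes with the isometries of
$\Z^{d-1}$. The columns form an i.i.d.\ family indexed by $\Z^{d-1}$, whose
law is invariant under isometries and ergodic under non-zero translations.
Both properties pass to $F$, which proves (iii).
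\end{proof}

For the local version we change the initial surface, and sum the recursion
over $x$.

\begin{proof}[Proof of Theorem \ref{local}]
Declare all sites of height $0$ to be open; this has no effect on local
covers. Let $G_t$ evolve by the rule \eqref{rule} from the indicator
function $G_0$ of the origin. For integers $k\ge0$ and $r$, we claim that
\begin{equation}\label{sum}
s_t(k,r):=\sum_{x:\,\|x\|\ge r}\P_p(G_t(x)>k)\le 2(2q)^k\beta^r.
\end{equation}
This is clear for $t=0$. The proof of \eqref{rec} applies to $G_t$ for
$k\ge1$. The inequality holds also for $k=0$ if its first term is replaced
by $G_0(x)$, since only a neighbour can cause a rise from height $0$.

Assume \eqref{sum} at time $t$, and sum these inequalities over
$\|x\|\ge r$. If $k\ge1$, the first terms contribute
$q\,s_t(k-1,r)\le(2q)^k\beta^r$. If $k=0$, they contribute $1$ when
$r\le0$ and $0$ otherwise, which is again at most $(2q)^k\beta^r$. The
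second terms contribute at most
$$
2(d-1)\,s_t(k+1,r-1)\le4(d-1)(2q)^{k+1}\beta^{r-1}=(2q)^k\beta^r.
$$
This proves \eqref{sum} at time $t+1$, and hence for all $t$.

As in the previous proof, $G=\lim_t G_t$ is a.s.\ finite and Lipschitz, and
its graph is open. It is thus a local cover of $0$. Moreover, every local
cover $f$ satisfies $f\ge G_t$ for all $t$, by induction: if $G_t\le f$ and
$G_t(x)=f(x)$, then the first case of \eqref{rule} cannot apply at $x$.
Therefore $G=L$.

If $\rho\ge n$, there is an $x$ with $L(x)>0$ and $\|x\|+L(x)\ge n$. Take
$L(x)-1$ steps from $x$, each increasing the norm by $1$. We arrive at a
point $z$ with $\|z\|\ge n-1$, and $L(z)>0$ because $L$ is Lipschitz. By
monotone convergence and \eqref{sum},
\[
\P_p(\rho\ge n)\le\lim_{t\to\infty}s_t(0,n-1)\le2\beta^{n-1}.\qedhere
\]
\end{proof}

\end{document}
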